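\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bD}{{\mathbf \Delta}}
\newcommand{\bB}{{\mathbf B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mld}{mld}

\begin{document}
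\title{On Uniform Log Canonical Inversion of Adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We extend Hacon's inversion of adjunction for log canonical centers to the case in which $K_X+\Delta$ is not $\R$-Cartier. We deduce this from an inequality between log discrepancies that holds for all $\Delta$ at once.
\end{abstract}
\maketitle

Many arguments in higher dimensional birational geometry proceed by induction on the dimension, passing from a variety to one of its log canonical centers. To complete such an argument one must carry information back from the center. We work over $\C$, and divisors have real coefficients. A {\it sub-pair} $(X,\Delta)$ is a normal variety $X$ with a divisor $\Delta$ such that $K_X+\Delta$ is $\R$-Cartier, and it is a {\it pair} if $\Delta\geq 0$. If $E$ is a prime divisor on a resolution $\mu:Y\to X$ and $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, its {\it log discrepancy} is $a(E;X,\Delta)=1-\mult_E\Delta_Y$. A sub-pair is {\it log canonical} (lc) if all of these numbers are non-negative.

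Inversion of adjunction along a divisor is due to Shokurov and Koll\'ar in the plt case \cite[17.6]{Kollar92} and to Kawakita in the lc case \cite{Kawakita07}. Hacon \cite{Hacon14} treated lc centers $V$ of any codimension. He showed that a pair with a rational boundary is lc near $V$ exactly when $(V^\nu,\bB)$ is lc, where $\bB$ is a {\bf b}-divisor on the normalization of $V$ (cf. \cite{Ambro99}). Fujino and Hashizume \cite{FH22,FH23} extended this to all pairs, and there are versions for generalized pairs \cite{Filipazzi20,HP24}. In all of these results the log canonical class is Cartier in an appropriate sense. Without such a hypothesis, Sato and Takagi \cite{ST22} obtained results along divisors for their valuative singularities, which are defined by a larger discrepancy than the one used below. The numerical version for minimal log discrepancies is false for lc pairs \cite{NS26}; see \cite{GNS26} and the references there for recent work on the dlt case.

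In this note we remove the Cartier hypothesis, in every codimension. We do so by proving a numerical statement that is uniform in $\Delta$: each divisor $E$ over $X$ has a companion divisor on the lc place, chosen before $\Delta$ is given, whose log discrepancy bounds that of $E$ from below up to a fixed factor. For ordinary pairs the companion can be chosen over the center, independently of the lc place as well. The first result does not use the minimal model program. As in \cite{Kawakita07}, we use Kawamata--Viehweg vanishing to lift sections with increasing order of vanishing. We combine this with the convexity of asymptotic orders of vanishing (cf. \cite{ELMNP06,JM12}) and with an argument modeled on Bauer's construction of the Shilov boundary \cite{Bauer60}.

We begin with the notation. Throughout, $X\to Z$ is a projective surjective morphism with connected fibers from a normal variety to an affine variety. The local problem is the case $X=Z$. Resolutions are projective, and numerical equivalence $\equiv$ is taken over $Z$. A {\it {\bf b}-pair} is a {\bf b}-divisor $\bD$ on $X$ with $\bD_X\geq 0$ such that $N_Y=-(K_Y+\bD_Y)$ is movable on every resolution $Y$, in the sense that
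$$\inf\{\mult_FD\mid 0\leq D\equiv N_Y+H\}=0$$
for every prime divisor $F\subset Y$ and every ample divisor $H$. Thus $-({\bf K}+\bD)$ is a nef Weil {\bf b}-divisor (cf. \cite{BdFF12}); it need not descend to any model. We put $a(E;\bD)=1-\mult_E\bD$. Here are some examples.
\begin{enumerate}
\item[(a)] A pair, or a generalized pair, whose log canonical divisor is anti-nef over $Z$. This condition is automatic if $X=Z$.
\item[(b)] Let $X=Z$ and let $\Delta\geq 0$ be {\it any} divisor. Following \cite{dFH09,BdFF12,Hashizume20}, put $a(E;\bD)=\sup_\Gamma a(E;X,\Delta+\Gamma)$, where $\Gamma\geq 0$ and $K_X+\Delta+\Gamma$ is $\R$-Cartier. Then $\bD_X=\Delta$, and the effective divisors $(\Delta+\Gamma)_Y-\bD_Y\equiv N_Y$ show that $N_Y$ is movable. Log canonicity of $\bD$ is Hashizume's {\it pseudo-lc} condition.
\item[(c)] Let $X=Z$, let $(X,\Delta)$ be a pair and let $\fa_\bullet$ be a non-zero graded sequence of ideals. Put $a(E;\bD)=a(E;X,\Delta)-\ord_E\fa_\bullet$, where $\ord_E\fa_\bullet=\inf_m\frac 1m\ord_E\fa_m$.
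\end{enumerate}

Let $S$ be a prime divisor over $X$ with $a(S;\bD)=0$. For a prime divisor $Q$ over $S$ we set
$$a_S(Q;\bD)=\inf_Y\ a\big(Q;S_Y,(\bD_Y-S_Y)|_{S_Y}\big)\in[-\infty,\infty),$$
where $Y$ runs over the resolutions on which $S$ appears as a smooth divisor $S_Y$. For a pair all terms of this infimum are equal.

Suppose that $X=Z$. We say that $\bD$ is {\it lc at} a point $x$ if $a(E;\bD)\geq 0$ whenever the center of $E$ contains $x$. The center $V$ of a divisor $S$ as above is an {\it lc center} if $\bD$ is lc at the generic point of $V$. For a prime divisor $P$ over $V$ we then set
$$t_P=\inf\big\{a_S(Q;\bD)/j\ \big|\ \ord_Q|_{\C(V)}=j\ord_P,\ j>0\big\},$$
and we write formally $\bB=\sum(1-t_P)P$. We say that $(V^\nu,\bB)$ is {\it lc at} $x\in V$ if $t_P\geq 0$ whenever the center of $P$ on $V$ contains $x$. For a pair $(X,\Delta)$ the following facts are known.
\begin{enumerate}
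\item $\bB$ is the {\bf b}-divisor $\bB(V;X,\Delta)$ of \cite{Hacon14}. It does not depend on $S$ and it agrees with that of \cite{FH23} (see \cite[Theorem 1.2]{FH22}).
\item We have $\bB_{V^\nu}\geq 0$. On every sufficiently high resolution $W$ of $V^\nu$, the divisor $-(K_W+\bB_W)$ is nef over $V$ and $t_P=a(P;W,\bB_W)$ for all $P$ (see \cite[Theorem 1.2]{FH23}).
\end{enumerate}
Our results are as follows.

\begin{thm}\label{main} Let $S$ and $E$ be prime divisors over $X$ whose images in $Z$ meet. There is a valuation $w$ of $\C(S)$, either trivial or of the form $c\ord_Q$ with $c>0$ and $Q$ a prime divisor over $S$, such that $w(h|_S)\geq\ord_Eh$ for all $h\in\cO(Z)$ and
$$c\cdot a_S(Q;\bD)\leq a(E;\bD)$$
for {\rm every} {\bf b}-pair $\bD$ with $a(S;\bD)=0$. If $w$ is trivial, the left hand side is read as $0$.
\end{thm}

\begin{cor}\label{cor} Let $X=Z$, let $V$ be an lc center of a {\bf b}-pair $\bD$, and let $x\in V$ be a closed point. Then, for any choice of $S$, $\bD$ is lc at $x$ if and only if $(V^\nu,\bB)$ is lc at $x$. In particular this holds for every effective divisor $\Delta$ on $X$, whether or not $K_X+\Delta$ is $\R$-Cartier.
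\end{cor}

\begin{thm}\label{center} Let $X$ be affine, let $V\subset X$ be an lc center of some pair, and let $E$ be a prime divisor over $X$ whose center meets $V$ but does not contain it. There are a prime divisor $P$ over $V$ and a number $c>0$ such that $c\ord_P(h|_V)\geq \ord_Eh$ for all $h\in\cO(X)$ and
$$c\cdot\big(1-\mult_P\bB(V;X,\Delta)\big)\leq a(E;X,\Delta)$$
for {\rm every} pair $(X,\Delta)$ having $V$ as an lc center.
\end{thm}

The lc locus of a pair is open, so Corollary \ref{cor} contains the theorem of \cite{Hacon14}. When $Z$ is a point, Theorem \ref{main} shows that a projective pair with $-(K_X+\Delta)$ nef is lc everywhere as soon as the sub-pair induced on one such $S$ is lc (compare \cite[Theorem 6.3]{Ambro14}). For one fixed lc pair and a minimal center, one can approach Theorem \ref{center} by applying \cite{Hacon14} to the valuation ideals of $E$ and taking a real valuation that computes the resulting threshold, as in \cite{JM12}. The point here is that a single divisor serves for all pairs.

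We will use some standard facts on a smooth variety $W$ (see \cite{JM12} and \cite{Lazarsfeld04}). Valuations are real, trivial on $\C$, and have a center on $W$. They carry the topology of pointwise convergence, for which $u\mapsto u(D)$ is continuous for each divisor $D$. A valuation is {\it divisorial} if it is $c\ord_Q$ with $c>0$. We write $A_W$ for the log discrepancy function of $(W,0)$.
\begin{enumerate}\setcounter{enumi}{2}
\item $A_W$ is lower semicontinuous. If $D\geq 0$ and $y$ is a closed point of the center of $u$, then $u(D)\leq A_W(u)\mult_yD$. Hence the sets $\{A_W\leq C\}$ are compact, by Tychonoff's theorem.
\item A non-trivial $\Z$-valued valuation with $A_W<\infty$ is divisorial. Indeed, blowing up its center lowers $A_W$ by at least $1$ unless the center is a divisor.
\item Multiplier ideals satisfy $r\ord_Q\fa-A_W(Q)<\ord_Q\cJ(\fa^r)\leq r\ord_Q\fa$, and likewise for effective divisors. The second inequality comes from subadditivity: $\fa^{\lceil kr\rceil}\subset\cJ(\fa^{kr})\subset\cJ(\fa^r)^k$ for all $k$.
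\end{enumerate}

\begin{lem}\label{approx} Let $\Lambda_m\subset H^0(W,mL)$ be a non-zero graded linear series with base ideals $\fa_m$, and let $\delta>0$. There are $m>0$ and $0\neq s\in\Lambda_m$ such that $\frac 1m\ord_Qs\leq\ord_Q\fa_\bullet+\delta A_W(Q)$ for every prime divisor $Q$ over $W$.
\end{lem}
\begin{proof} Fix an integer $p\geq 2/\delta$. For $m\geq p$ sufficiently divisible, $\cJ(\fa_m^{p/m})$ contains $\cJ(\fa_l^{p/l})$ for all $l$. By (5), $\frac 1m\ord_Q\fa_m\leq\ord_Q\fa_\bullet+\frac 1pA_W(Q)$. On a log resolution of $\fa_m$ the moving part of a general $s\in\Lambda_m$ is smooth, so $\ord_Qs\leq\ord_Q\fa_m+A_W(Q)$.
\end{proof}

For the next two statements we fix a resolution $\mu:Y\to X$, a smooth prime divisor $S\subset Y$, and a valuation $v$ on $Y$ with $A_Y(v)<\infty$. We assume that the images in $Z$ of $S$ and of the center of $v$ meet. Put $a_v=A_Y(v)-v(S)$, and let $\Sigma$ be the sum of the $\mu$-exceptional prime divisors other than $S$.

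A divisor $D$ on $Y$ is {\it admissible} if $\mu_*D\geq 0$ and $S\not\subset\Supp D$. Let $M$ be a Cartier divisor on $Y$ and $0\neq g\in H^0(S,M|_S)$. A {\it lift} of $g$ is a rational section $\tilde g$ of $\cO_Y(M)$ with admissible divisor such that $\tilde g|_S=g$. Let $\lambda(g)$ be the supremum of $v(\tilde g)=v(\Div\tilde g)$ over all lifts.

\begin{lem}\label{finite} We have $\lambda(g)<\infty$.
\end{lem}
\begin{proof} Let $\cM$ be the $\cO(Z)$-module of rational sections of $\cO_Y(M)$ with poles only along $\Sigma$. It is contained in $H^0(X,\mu_*M)$, so it is finite and equals $H^0(Y,M+k\Sigma)$ for some $k$. Choose a closed point $y$ in the center of $v$ whose image $z\in Z$ lies in the image of $S$. The module $\cM|_S$ is finite and torsion free over the coordinate ring of the image of $S$. By Krull's theorem there is $j$ such that no lift of $g$ lies in $\fm_z^j\cM$.

The scheme $Y\times_Z{\rm Spec}\,\widehat\cO_{Z,z}$ is regular and connected, hence integral. So no non-zero element of the completion $\widehat\cM_z$ vanishes to infinite order at $y$. By Chevalley's lemma there is $l$ such that every section of $M+k\Sigma$ with multiplicity at least $l$ at $y$ lies in $\fm_z^j\cM$. By (3), $v(\tilde g)\leq lA_Y(v)$ for every lift.
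\end{proof}

Let $\Xi$ be the set of all $\xi=(w,\gamma)$, where $w$ is a valuation on $S$ and $\gamma$ is a linear form on $N^1(Y/Z)_\R$, such that
\begin{equation}\tag{$*$} w(D|_S)+\gamma(D)\geq v(D)\quad\text{for every admissible }D.
\end{equation}
Put
$$e(\xi)=A_S(w)-\gamma(K_Y+S)-a_v,\qquad \xi(g)=w(g)+\gamma(M).$$
Applying $(*)$ to lifts gives $\xi(g)\geq\lambda(g)$. Applying it to general ample divisors shows that $\gamma\geq 0$ on the ample cone.

\begin{prop}\label{key} Assume that $H=M-K_Y-S$ is ample. Then $g$ has a lift, and for every $\epsilon>0$ there is $\xi=(w,\gamma)\in\Xi$, with $w$ divisorial or trivial, such that
$$e(\xi)+\xi(g)\leq\lambda(g)+\epsilon.$$
\end{prop}
\begin{proof} {\it Step 1.} Let $D$ be an admissible $\Q$-divisor such that $H-D$ is ample and $\ord_Q(D|_S)<\ord_Qg+A_S(Q)$ for all $Q$ over $S$. We claim that $\lambda(g)+a_v\geq v(D)$.

Let $p:Y'\to Y$ be a log resolution of $(Y,S+D)$, let $S'$ be the strict transform of $S$, and write $K_{Y'}+S'+D'=p^*(K_Y+S+D)$. By assumption $g$ is a section of $(p^*M-\lfloor D'\rfloor)|_{S'}$. Since
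$$p^*M-\lfloor D'\rfloor-S'=K_{Y'}+\{D'\}+p^*(H-D),$$
Kawamata--Viehweg vanishing extends $g$ to a section $\tilde g$ of $p^*M-\lfloor D'\rfloor$. This is a lift. As $(Y',S'+\{D'\})$ is lc,
$$a_v-v(D)=A_{Y'}(v)-v(S'+D')\geq -v(\lfloor D'\rfloor)\geq -v(\tilde g).$$
This proves the claim. The case $D=0$ shows that $g$ has a lift and that $t:=\lambda(g)+a_v+\epsilon$ is positive. It is finite by Lemma \ref{finite}.

{\it Step 2.} Let $\cC\subset N^1(Y/Z)_\R\oplus\R$ be the set of $(\alpha,r)$ for which there is an admissible $D$ with $\alpha-D$ ample and $v(D)>r$. It is an open convex cone. For $Q$ over $S$, let $\varphi_Q(\alpha,r)$ be the infimum of $\ord_Q(D|_S)$ over all such $D$. The function $\varphi_Q:\cC\to[-\infty,\infty)$ is convex and homogeneous. We claim that if $(H,t)\in\cC$, then
$$\varphi_Q(H,t)\geq\ord_Qg+A_S(Q)\quad\text{for some }Q.$$

Since $\mu$ is birational, there is $G\geq 0$ such that $G+H$ is numerically trivial over $X$. If $D$ is admissible and $H-D$ is ample, then $D+G\geq 0$ by the negativity lemma. Hence $D+k\Sigma\geq 0$ for an integer $k$ independent of $D$. Let $\Lambda_m$ be the restriction to $S$ of
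$$\big\{s\in H^0(Y,m(H+k\Sigma))\ \big|\ v(s)\geq m(t+kv(\Sigma))\big\},$$
and let $\fa_m\subset\cO_S$ be its base ideal. Any $D$ in the definition of $\varphi_Q(H,t)$ becomes rational after an arbitrarily small increase of its coefficients. Adding $k\Sigma$ and a general effective divisor $\sim_\Q H-D$, and taking a multiple, we get a non-zero member of some $\Lambda_m$. Therefore $\ord_Q\fa_\bullet\leq\varphi_Q(H,t)+k\ord_Q(\Sigma|_S)$.

By Lemma \ref{approx}, for any $\delta>0$ there is an admissible divisor $D=\frac 1m\Div s-k\Sigma\sim_\Q H$ with $v(D)\geq t$ and
$$\ord_Q(D|_S)\leq\varphi_Q(H,t)+\delta A_S(Q)\quad\text{for all }Q.$$
If the claim fails, Step 1 applies to $D/(1+\delta)$ and gives $t-\epsilon\geq t/(1+\delta)$. This is false for small $\delta$.

{\it Step 3.} If $(H,t)\in\cC$, take $Q$ as in Step 2 and put $w_0=\ord_Q$. As $\varphi_Q$ is finite at $(H,t)$, it is finite on $\cC$, and there is a linear form $\ell\leq\varphi_Q$ with equality at $(H,t)$. If $(H,t)\notin\cC$, let $w_0$ be trivial and choose a linear form $\ell$ that is negative on $\cC$ and non-negative at $(H,t)$. In both cases
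$$\ell(H,t)\geq w_0(g)+A_S(w_0),\qquad \ell(D,v(D))\leq w_0(D|_S)$$
for all admissible $D$. The second inequality follows by evaluating $\ell$ at $(D+\eta H,v(D)-\eta)\in\cC$ and letting $\eta\to 0$.

Write $\ell(\alpha,r)=\beta r-\gamma_0(\alpha)$. The divisor $D=0$ shows that $(H,-1)\in\cC$ and $\ell(H,-1)\leq 0\leq\ell(H,t)$. In each case one of these inequalities is strict, so $\beta>0$. Then $\xi=(w,\gamma)=(w_0/\beta,\gamma_0/\beta)$ satisfies $(*)$ and $w(g)+A_S(w)+\gamma(H)\leq t$, which is the required inequality.
\end{proof}

The next lemma will remove $\epsilon$, by exploiting the fact that $\lambda$ takes integer values when $v=\ord_E$. Let $\cG$ be a commutative semigroup, let $\lambda:\cG\to\Z$ be a function, and let $\cK$ be a non-empty family (repetitions allowed) of homomorphisms $u:\cG\to(\R_{\geq 0},+)$ with $u\geq\lambda$. Let $\overline\cK$ be its closure in the compact space $[0,\infty]^{\cG}$. A function $e:\cK\to\R$ is {\it good} if there is $q\in\cG$ such that $e(u)+u(q)$ is bounded below on $\cK$ and
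$$\inf_{u\in\cK}\big(e(u)+u(qh)\big)\leq\lambda(qh)\quad\text{for all }h\in\cG.$$

\begin{lem}\label{select} For every $q_0\in\cG$ there is $u_0\in\overline\cK$ with $u_0(q_0)<\infty$ such that
$$\liminf_{u\in\cK,\ u\to u_0}e(u)\leq-\dist(u_0(f),\Z)$$
for every good $e$ and every $f\in\cG$ with $u_0(f)<\infty$. Here $u=u_0$ is allowed in the lower limit.
\end{lem}
\begin{proof} Well-order $\cG$ with $q_0$ first. Recursively, let $\cK_g$ be the set of points of $\overline\cK\cap\bigcap_{g'<g}\cK_{g'}$ at which $u(g)$ is minimal. These non-empty compact sets intersect in a single point $u_0$, and $u_0(q_0)<\infty$.

Let $C\subset\overline\cK$ be closed and non-empty with $u_0\notin C$. We claim that $u_0(h)<\min_Cu(h)$ for some $h\in\cG$. Consider the continuous functions $\phi:C\to\R$ for which there are an integer $n\geq 1$ and $g\in\cG$ with $u_0(g)<\infty$ and $\phi(u)<\frac 1n(u(g)-u_0(g))$ on $C$. They form an open convex cone, which contains all negative functions (take $g=q_0$). If the claim fails, this cone does not contain $0$. By the Hahn--Banach and Riesz theorems there is then a probability measure $\rho$ on $C$ with $\int\phi\,d\rho\leq 0$ for all such $\phi$. By monotone convergence, $\int u(g)\,d\rho\leq u_0(g)$ for all $g$. Transfinite induction now gives $\Supp\rho\subset\cK_g$ for all $g$. So $u_0\in C$, a contradiction.

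Let $e$, $q$, $f$ be as above and let $\epsilon>0$. Let $U$ be any open neighborhood of $u_0$ on which $|u(f)-u_0(f)|<\epsilon$. By the claim there are $h\in\cG$, $u_1\in\cK$ and $b\in\R$ such that $u_1(h)<b\leq u(h)$ for all $u\in\overline\cK\setminus U$. Put $g=qh^r$ and choose $u,u'\in\cK$ with
$$e(u)+u(g)\leq\lambda(g)+\epsilon,\qquad e(u')+u'(gf)\leq\lambda(gf)+\epsilon.$$
Since $\lambda\leq u_1$, the lower bound in the definition of a good function shows that $u(h)$ and $u'(h)$ are at most $u_1(h)+O(1/r)$. Thus $u,u'\in U$ for $r\gg 0$. Let $n=\lambda(gf)-\lambda(g)\in\Z$. From $u(gf)\geq\lambda(gf)$ and $u'(g)\geq\lambda(g)$ we get
$$e(u)\leq u(f)-n+\epsilon,\qquad e(u')\leq n-u'(f)+\epsilon.$$
So one of $e(u)$, $e(u')$ is at most $-|u_0(f)-n|+2\epsilon$.
\end{proof}

To handle {\bf b}-pairs we need a form of the negativity lemma (cf. \cite{BdFF12}).

\begin{lem}\label{neg} Let $\bD$ be a {\bf b}-pair, $Y$ a resolution and $F$ a prime divisor over $Y$. Put $\sigma(F)=a(F;Y,\bD_Y)-a(F;\bD)$. For every ample divisor $H$ on $Y$,
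$$0\leq\inf\{\ord_FD\mid 0\leq D\equiv N_Y+H\}\leq\sigma(F).$$
\end{lem}
\begin{proof} Let $p:Y'\to Y$ be a resolution containing $F$. The divisor $G=p^*N_Y-N_{Y'}$ is $p$-exceptional and $\sigma(F)=\mult_FG$. Fix an ample $H'$ on $Y'$. For $\eta>0$ choose $0\leq D'\equiv N_{Y'}+\eta H'$ with $\mult_FD'<\eta$. Then
$$p^*p_*D'-D'=G+\eta(p^*p_*H'-H'),$$
because both sides are $p$-exceptional and they are numerically equivalent over $Y$. So $\ord_F(p_*D')=\sigma(F)+O(\eta)$. For small $\eta$ the divisor $H-\eta p_*H'$ is ample, and we add to $p_*D'$ a general effective divisor in its class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Choose a resolution $Y$ on which $S$ and $E$ are smooth divisors, and put $v=\ord_E$. We first find $\xi=(w,\gamma)\in\Xi$ with $w$ divisorial or trivial and $e(\xi)\leq 0$.

Fix a very ample $M$ with $M-K_Y-S$ ample. Let $\cG$ be the semigroup of non-zero sections of the divisors $jM|_S$, $j\geq 1$, and let $\cK$ consist of the elements of $\Xi$ with $w$ divisorial or trivial. For $q\in\cG$ of degree $1$,
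$$e(\xi)+\xi(q)+a_v=A_S(w)+w(q)+\gamma(M-K_Y-S),$$
and the three terms on the right are non-negative. By Proposition \ref{key}, $\cK$ is non-empty and $e$ is good. Take $u_0$ as in Lemma \ref{select} with $q_0=q$.

Suppose that $e>0$ on $\cK$. Then all finite values of $u_0$ are integers, and there is a net $\xi_i=(w_i,\gamma_i)$ in $\cK$ converging to $u_0$ with $e(\xi_i)\to 0$. By the last display, $A_S(w_i)$ and $\gamma_i(M-K_Y-S)$ are eventually bounded. So are the $\gamma_i$, since they are non-negative on the ample cone. By (3), a subnet converges to some $\xi=(w,\gamma)\in\Xi$ with $A_S(w)<\infty$ and $e(\xi)\leq 0$. We have $u_0(g)=\xi(g)<\infty$ for all $g\in\cG$. Every non-zero rational function on $S$ is a quotient of two elements of $\cG$ of equal degree, so $w$ is $\Z$-valued. By (4), $\xi\in\cK$, a contradiction.

We may therefore fix $\xi=(w,\gamma)\in\cK$ with $e(\xi)\leq 0$. No {\bf b}-pair has entered this choice. For $h\in\cO(Z)$ with $h|_S\neq 0$, the inequality $w(h|_S)\geq\ord_Eh$ is $(*)$ for $D=\Div h$.

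Now let $\bD$ be a {\bf b}-pair with $a(S;\bD)=0$. Choose a very ample $H$ such that $H+\lceil mN_Y\rceil-mN_Y$ is ample for all integers $m>0$, and put
$$L_m=K_Y+\lceil mN_Y\rceil+(\dim Y+2)H,\qquad J_m=\sum_{0\leq D\equiv mN_Y+H}\cJ(Y,D).$$
By Nadel vanishing and Castelnuovo--Mumford regularity, each $\cO_Y(L_m)\otimes\cJ(Y,D)$ is globally generated. Hence so is $\cO_Y(L_m)\otimes J_m$. By (5) and Lemma \ref{neg}, $\ord_FJ_m\leq m\sigma(F)$ for all $F$. In particular $J_m\cO_S\neq 0$, and there is $\Gamma_m\in|L_m|$, not containing $S$, with $w(\Gamma_m|_S)=w(J_m\cO_S)$. The divisor
$$D_m=\bD_Y-S+\tfrac 1m\Gamma_m$$
is admissible, and its class tends to $-(K_Y+S)$ as $m\to\infty$.

Let $p:Y'\to Y$ be a log resolution of $J_m$ and $S$, let $S'$ be the strict transform of $S$, and put $G=p^*N_Y-N_{Y'}$. The divisor of $J_m\cO_{Y'}$ is at most $mG$, so $\frac 1mw(\Gamma_m|_S)\leq w(G|_{S'})$. Restricting $K_{Y'}+\bD_{Y'}=p^*(K_Y+\bD_Y)+G$ to $S'$ and then using $(*)$, we obtain
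\begin{align*}
c\cdot a_S(Q;\bD)&\leq A_S(w)-w((\bD_Y-S)|_S)-w(G|_{S'})\\
&\leq A_S(w)-w(D_m|_S)\\
&\leq A_S(w)+\gamma(D_m)-v(\bD_Y-S).
\end{align*}
If $w$ is trivial, this holds with $0$ on the left. As $m\to\infty$ the last line tends to $e(\xi)+a(E;\bD)\leq a(E;\bD)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] Suppose that $\bD$ is lc at a point $x'\in V$, not necessarily closed. By Lemma \ref{neg}, each $(Y,\bD_Y)$ is lc over a neighborhood of $x'$, and hence so is $(S_Y,(\bD_Y-S_Y)|_{S_Y})$. Thus $a_S(Q;\bD)\geq 0$ whenever the image of $Q$ contains $x'$. Taking $x'=x$ proves one implication. Taking the generic point shows that $a_S(Q;\bD)\geq 0$ if $Q$ dominates $V$.

Suppose that $\bD$ is not lc at $x$. Then some $(Y,\bD_Y)$ is not lc at a closed point $y$ over $x$, so there is a divisor $E$ with center $y$ and $a(E;Y,\bD_Y)<0$ (cf. \cite[2.31]{KM98}). By Lemma \ref{neg}, $a(E;\bD)<0$. Theorem \ref{main} gives a divisor $Q$ with image $x$ and $a_S(Q;\bD)<0$. It does not dominate $V$, so $\ord_Q|_{\C(V)}=j\ord_P$ for a divisor $P$ with center $x$, and $t_P<0$.
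\end{proof}

We turn to Theorem \ref{center} and use its notation. The lc place now varies with $\Delta$, so we must lift functions from $V$ itself. For $0\neq g\in\cO(V)$ put
$$\lambda(g)=\max\{\ord_E\tilde g\mid \tilde g\in\cO(X),\ \tilde g|_V=g\}.$$
This is finite by Lemma \ref{finite} with $M=0$. We use the injectivity theorem of Ambro \cite{Ambro14}, who applied it to similar extension problems, in the relative form of \cite[Theorem 6.1]{Fujino17}:
\begin{enumerate}\setcounter{enumi}{5}
\item Let $\mu:Y\to X$ be proper with $Y$ smooth. Let $B$ be a divisor with simple normal crossing support and coefficients in $(0,1]$, let $L\sim_{\R,\mu}K_Y+B$ be Cartier, and let $D\geq 0$ be an integral divisor supported on $\Supp B$. Then $R^i\mu_*\cO_Y(L)\to R^i\mu_*\cO_Y(L+D)$ is injective for all $i$.
\end{enumerate}

\begin{lem}\label{lift} Let $V$ be an lc center of a pair $(X,\Delta)$. Let $0\neq g\in\cO(V)$, $r\geq 0$, and $f\in\cO(X)$ with $f|_V\neq 0$. If $r\ord_P(f|_V)\leq t_P+\ord_Pg$ for all $P$ over $V$, then $\lambda(g)+a(E;X,\Delta)\geq r\ord_Ef$.
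\end{lem}
\begin{proof} On a log resolution containing $S$ and $E$, write $K_Y+S+\Theta=\mu^*(K_X+\Delta+r\Div f)$. Here $\Theta=\sum\theta_iF_i$ with $\theta_i\neq 0$ and $F_i\neq S$. Put $T=\sum(\lceil\theta_i\rceil-1)F_i$, with positive and negative parts $T^+$ and $T^-$. Then $T^-$ is exceptional, every $F_i$ has coefficient in $(0,1]$ in $\Theta-T$, and $-T-S\sim_{\R,\mu}K_Y+\Theta-T$.

By the definition of $t_P$, and since $(X,\Delta)$ is lc at the generic point of $V$, the hypothesis implies that $(S,\Theta|_S-\Div g)$ is lc. So $g\in H^0(S,-T|_S)$. Its image in $H^1(Y,-T-S)$ vanishes in $H^1(Y,T^--S)$, because $g$ extends to an element of $\cO(X)=H^0(Y,T^-)$. By (6) with $D=T^+$, this image is zero. Hence $g$ extends to $\tilde g\in H^0(Y,-T)\subset\cO(X)$, and $\ord_E\tilde g\geq\mult_E\Theta-1=r\ord_Ef-a(E;X,\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}] Let $\cG=\cO(V)\setminus\{0\}$ and let $\cK$ be the set of divisorial valuations $u$ on $V$ with $u\geq\lambda$. For a pair $(X,\Delta)$ with lc center $V$, take $W$ as in (2) and put
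$$A_\Delta(u)=A_W(u)-u(\bB_W),\qquad e_\Delta(u)=A_\Delta(u)-a(E;X,\Delta).$$
We must find $u\in\cK$ with $e_\Delta(u)\leq 0$ for all $\Delta$.

We claim that $\cK$ is non-empty and that each $e_\Delta$ is good. Choose $q\in\cG$ with $\Div_Wq\geq\bB_W$, so that $A_\Delta(u)+u(q)\geq A_W(u)\geq 0$. Let $g\in q\cG$, $\epsilon>0$ and $t=\lambda(g)+a(E;X,\Delta)+\epsilon$. Lemma \ref{lift} with $r=0$ gives $t>0$. Let
$$\Lambda_m=\{f|_V\mid f\in\cO(X),\ \ord_Ef\geq mt\},$$
with base ideals $\fa_m$ on $W$. These are non-zero, as the center of $E$ does not contain $V$. Suppose that $\ord_P\fa_\bullet<t_P+\ord_Pg$ for all $P$. For any $\delta>0$, Lemma \ref{approx} then gives $m$ and $f$ with $\ord_Ef\geq mt$ and
$$\tfrac 1m\ord_P(f|_V)\leq(1+\delta)(t_P+\ord_Pg)\quad\text{for all }P.$$
Lemma \ref{lift} yields $t-\epsilon\geq t/(1+\delta)$, which is false for small $\delta$. So $\ord_P\fa_\bullet\geq t_P+\ord_Pg>0$ for some $P$. Let $u$ be the multiple of $\ord_P$ with $u(\fa_\bullet)=t$. For $h\in\cG$ we have $h^j\in\Lambda_{\lfloor j\lambda(h)/t\rfloor}$ for all $j$, so $u(h)\geq\lambda(h)$. Thus $u\in\cK$ and $e_\Delta(u)+u(g)\leq\lambda(g)+\epsilon$. This proves the claim.

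Fix one pair, with its $W$ and $q$, and take $u_0$ as in Lemma \ref{select} with $q_0=q$. Then $u_0$ is a limit of valuations with bounded $A_W$. By (3) it is a valuation with $A_W(u_0)<\infty$, and $u_0\geq\lambda$. By lower semicontinuity,
$$e_\Delta(u_0)\leq-\delta_0\quad\text{for all }\Delta,\qquad\text{where }\delta_0=\sup_{f\in\cG}\dist(u_0(f),\Z).$$
If $\delta_0=0$, then $u_0\in\cK$ by (4) and we are done.

Assume that $\delta_0>0$. We use this margin to replace $u_0$ by a divisorial valuation. Apply Proposition \ref{key} with $\epsilon=\delta_0$ to the resolution $W\times\mathbb A^1\to V^\nu\times\mathbb A^1$, the divisor $W\times\{0\}$, and the valuation $v(\sum f_i\tau^i)=\min u_0(f_i)$, where $\tau$ is the coordinate on $\mathbb A^1$. Here $a_v\leq A_W(u_0)$. Indeed, equality is clear for quasi-monomial valuations, and $u_0$ is a limit of such valuations of no larger log discrepancy \cite{JM12}. We obtain a divisorial or trivial valuation $w$ on $W$ and a linear form $\gamma$ on $N^1(W/V^\nu)_\R$ such that
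$$A_W(w)-\gamma(K_W)\leq A_W(u_0)+\delta_0,\qquad w(D)+\gamma(D)\geq u_0(D)$$
for every divisor $D$ on $W$ whose push-forward to $V^\nu$ is effective. In particular $w\geq u_0\geq\lambda$ on $\cG$, so $w$ is non-trivial and $w\in\cK$.

Let $(X,\Delta)$ be any pair with lc center $V$. Choose $p:W'\to W$ such that (2) holds on $W'$, and an ample $H'$ on $W'$. For $\eta>0$ choose an effective $G\equiv-(K_{W'}+\bB_{W'})+\eta H'$ with $w(G)=u_0(G)=0$, and put $D=p_*(\bB_{W'}+G)$. Its push-forward to $V^\nu$ is effective. By the negativity lemma,
$$K_{W'}+\bB_{W'}+G-\eta H'=p^*(K_W+D-\eta p_*H').$$
Hence $\gamma(K_W+D)=O(\eta)$, and $A_W(u)-u(D)=A_\Delta(u)+O(\eta)$ for $u=w$ and $u=u_0$. The two inequalities above now give $A_\Delta(w)\leq A_\Delta(u_0)+\delta_0+O(\eta)$. Letting $\eta\to 0$, we conclude that $e_\Delta(w)\leq 0$.
\end{proof}

\begin{rem} One cannot require $c\geq 1$ in Theorems \ref{main} and \ref{center}. In \cite{NS26} there is an lc pair $(X,S)$, with $S$ a normal Cartier divisor, such that $\mld_x(X,S)<\mld_x(S)$. If $E$ computes the left hand side, then $Q$ has center $x$, so $c\cdot\mld_x(S)\leq\mld_x(X,S)$ and $c<1$.
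\end{rem}

\begin{rem} For {\bf b}-pairs, log canonicity at all points of $V$ does not extend to a Zariski neighborhood of $V$. On $X=\mathbb A^2$ let $\Delta=\{xy=0\}$ and
$$a(E;\bD)=a(E;X,\Delta)-\sum_{k\geq 1}\tfrac 1k\ord_E\big(y,(x-k)^{2k}\big).$$
On each resolution only finitely many terms contribute, so $\bD$ is a {\bf b}-pair by example (c). It is lc at every point of the lc center $\{x=0\}$. At $(k,0)$, however, the weighted blow-up with weights $(1,2k)$ has log discrepancy $-1$. This is why Corollary \ref{cor} is stated pointwise. We do not know whether the lc locus is always open in example (b), nor whether Theorem \ref{center} holds for all {\bf b}-pairs.
\end{rem}

\end{document}
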